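# Sharp Classification Rates for Localized SVMs

Claude

*Autonomous unpublished manuscript*

**Abstract.** A localized support vector machine splits the input space into cells of radius $r$ and trains a Gaussian SVM with hinge loss on each cell. Under margin conditions and for a $(d-1)$-dimensional decision boundary, we determine its worst-case learning rate up to logarithmic factors, for every radius $n^{-1/d}\le r\le1$ and all margin exponents. The upper bound is attained adaptively. The lower bound holds for the classification risk and for all kernel widths and regularization parameters, however they are chosen. Our rates are polynomially faster than those of Blaschzyk and Steinwart in a large range of exponents, and they do not need the distance to the boundary to control the noise. In another range they show that the rate stated by these authors cannot hold. We also obtain a dichotomy: in an explicit range the global SVM is already minimax optimal up to logarithms, and everywhere else localization yields a polynomial gain.

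## 1 Introduction

Training a support vector machine (SVM) becomes expensive on large samples. Localized SVMs reduce the cost by partitioning the input space and solving one small problem per cell. Meister and Steinwart (2016) proved essentially optimal rates for this approach in least squares regression. For classification, Thomann et al. (2017) showed that it retains the known rates of the global SVM, and Hamm and Steinwart (2022) obtained rates in terms of the intrinsic dimension of the data.

Such rates rest on margin conditions. The noise exponent of Mammen and Tsybakov (1999) limits the mass of points with nearly random labels. The margin-noise exponent limits the signal close to the decision boundary, see Steinwart and Scovel (2007) and Steinwart and Christmann (2008, Chap. 8). Blaschzyk and Steinwart (2018) combined these with a rectifiable boundary and a lower control condition, which confines strong noise to the vicinity of the boundary. They analyzed the histogram rule separately near to and far from the boundary. The work closest to ours is Blaschzyk and Steinwart (2019), below [BS], which uses this splitting to derive rates for localized SVMs that are faster than the known rates for global SVMs. It contains no lower bounds.

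In this paper we find the exact exponent of the rate in the setting of [BS]. For the upper bound we refine their splitting into dyadic layers, which we also use inside a cell. For the lower bound we place two configurations in the same cell: a fine pattern of alternating labels and a lattice of noisy points. We show that an SVM that classifies the pattern correctly must also fit the noise, whatever its parameters are. The two bounds differ by a power of $\log n$, which we do not determine.

Section 2 fixes the notation and the assumptions. Section 3.1 states the rates, and Section 3.2 compares them with earlier ones. The proofs are in Section 4, with auxiliary results on margin conditions and on Gaussian kernels in two appendices.

## 2 Preliminaries

Let $d\ge2$, let $B$ be the closed Euclidean unit ball of $\mathbb R^d$, and let $D=((x_i,y_i))_{i\le n}$ be an i.i.d. sample from a distribution $P$ on $B\times\{-1,1\}$. We write $\mu$ for the marginal distribution and $X$ for its support. We fix a version $\eta$ of $P(y=1|x)$ and put $\phi=2\eta-1$ and $f^*=\operatorname{sign}\phi$, where $\operatorname{sign}0=1$.

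The hinge loss is $L(y,t)=\max\{0,1-yt\}$, and $\hat f$ denotes $f$ clipped to $[-1,1]$. For $f$ with values in $[-1,1]$, the excess hinge risk and the excess classification risk on a set $A$ are
$$\mathcal E_A(f)=\int_A|\phi|\,|f-f^*|\,d\mu,\qquad \mathcal E^{\rm class}_A(f)=\int_A|\phi|\,\mathbf 1_{\{\operatorname{sign}f\ne f^*\}}\,d\mu\le\mathcal E_A(f).$$
We omit the index if $A=X$.

Let $H_\gamma$ be the reproducing kernel Hilbert space of $k_\gamma(x,x')=\exp(-|x-x'|^2/\gamma^2)$ on $\mathbb R^d$. Given a measurable partition $(A_j)$ of $B$ and parameters $\lambda_j,\gamma_j>0$, the clipped localized SVM is
$$f_D=\sum_j\mathbf 1_{A_j}\hat f_j,\qquad f_j=\operatorname*{arg\,min}_{f\in H_{\gamma_j}}\ \lambda_j\|f\|^2+\frac1n\sum_{i:\,x_i\in A_j}L(y_i,f(x_i)).\tag{1}$$
The partition is fixed before the sample is drawn. We use two assumptions on it, the second only for lower bounds.

**(A)** There are $r\in(0,1]$ and $z_j\in B$ with $A_j\subset B_r(z_j)$ and $|z_i-z_j|\ge r/2$ for $i\ne j$.

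**(V)** Every $A_j$ contains a ball of radius $r/10$.

The Voronoi partitions proposed in [BS] satisfy both. So does the trivial partition with $r=1$, which gives the global SVM. By comparing volumes, (A) implies that a ball of radius $t\ge r$ meets at most $C(t/r)^d$ cells.

Let $X_1,X_0,X_{-1}$ be the subsets of $X$ on which $\phi$ is positive, zero and negative. The distance to the decision boundary is $\Delta(x)=\operatorname{dist}(x,X_{\mp1})$ for $x\in X_{\pm1}$, and $\Delta=0$ on $X_0$. Fix $\beta\in(0,\infty)$, $q,\zeta\in[0,\infty]$ and $c_*\ge1$. We denote by $\mathcal P$ the class of distributions with the following properties.

**(MNE)** $\int_{\{\Delta<t\}}|\phi|\,d\mu\le(c_*t)^\beta$ for all $t>0$.

**(NE)** $\mu(|\phi|<t)\le(c_*t)^q$ for all $t>0$. For $q=\infty$ this means $|\phi|\ge1/c_*$ almost surely.

**(LC)** $\Delta^\zeta\le c_*|\phi|$ almost surely. We set $t^\infty=0$ in powers with exponent $\zeta$, so $\zeta=\infty$ means that no lower control is assumed.

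**(G)** The sets $X_{\pm1}$ are non-empty and $\mu(X_0)=0$. For $0<t\le2$, the set $\{\Delta\le t\}$ can be covered by $c_*t^{1-d}$ balls of radius $t$.

The requirement $\mu(X_0)=0$ is automatic if $q>0$. In [BS] it is assumed that $X_0$ is the relative boundary of both classes and is $(d-1)$-rectifiable. If $X$ is convex, this implies our covering condition, since every segment from $X_1$ to $X_{-1}$ meets $X_0$. For general $X$, the covering condition is essentially the conclusion of their lemma on the number of cells, through which rectifiability enters their bounds. All distributions in our lower bounds have $X=B$ and satisfy their assumption as well. A distribution with $\beta=\infty$ has every finite margin-noise exponent, so we take $\beta$ finite.

The constants $c,C,n_0$ are positive and may change from line to line. They depend only on $d,\beta,q,\zeta,c_*$ and the number $\sigma$ below.

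## 3 Classification Rates

### 3.1 Learning rates for localized SVMs

We define
$$b_0=\frac{\beta}{q+1},\qquad b=\min\{\zeta,b_0\},\qquad \chi=\max\{0,1-\zeta\},\qquad \omega=\begin{cases}0,&\zeta\le1,\\ b(1-1/\zeta),&\zeta>1.\end{cases}$$
For $n^{-1/d}\le r\le1$ we put
$$\delta_1=\min\Big\{(r/n)^{\frac1{\beta+d+b}},\ (r^\chi/n)^{\frac1{\beta+d+\omega}}\Big\},\qquad\delta_2=(nr^d)^{-\frac1{\beta+\omega}},\qquad\psi_n(r)=\max\{\delta_1,\delta_2\}^\beta .$$
Note that $1/n\le\delta_1\le n^{-1/(\beta+d+b)}$ and $\delta_2\le1$. A cell is called *mixed* if it contains positive mass from both $X_1$ and $X_{-1}$.

**Theorem 1 (Upper bound).** *Let $P\in\mathcal P$, $n\ge3$, $\sigma\ge1$, and let (A) hold with $r\ge n^{-1/d}$. Fix $\gamma$ with $\frac12\min\{r,\delta_1\}\le\gamma\le\min\{r,\delta_1\}$. Choose $\gamma_j=\gamma$ on mixed cells, $\gamma_j=r$ on all other cells, and $\lambda_j\in[n^{-\sigma},n^{-1}]$. Then for every $\tau\ge1$, with probability at least $1-e^{-\tau}$,*
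$$\mathcal E(f_D)\le C\tau\,(\log n)^{d+2}\,\psi_n(r).\tag{2}$$

**Theorem 2 (Lower bound).** *Let $c_*$ be sufficiently large in terms of $d,\beta,q,\zeta$. For every $n\ge n_0$ and every partition satisfying (A) and (V) with $r\ge n^{-1/d}$, there is a $P\in\mathcal P$ such that*
$$\mathbb E\,\mathcal E^{\rm class}(f_D)\ge c\,(\log n)^{-2\beta-1}\,\psi_n(r)$$
*for every choice of the parameters $\lambda_j,\gamma_j\in(0,\infty)$. The parameters may depend on $P$, on $D$ and on further data.*

For $r=n^{-\nu}$ with $0\le\nu\le1/d$, we have $\psi_n(r)=n^{-\rho(\nu)}$ with
$$\rho(\nu)=\beta\,\min\left\{\max\Big\{\frac{1+\nu}{\beta+d+b},\ \frac{1+\chi\nu}{\beta+d+\omega}\Big\},\ \frac{1-d\nu}{\beta+\omega}\right\}.\tag{3}$$
Thus $\rho(\nu)$ is the exact exponent for both the hinge risk and the classification risk.

**Corollary 3 (Best radius).** *We have $\rho(0)=\beta/(\beta+d+\omega)$ and $\max_\nu\rho(\nu)=\beta/(\beta+d_*)$, where*
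$$d_*=\begin{cases}d-1+b+\dfrac{1-b/\zeta}{d+1},&\zeta\ge1,\\[2mm] \min\Big\{\dfrac{d(d+b)}{d+1},\ \dfrac{d^2}{d+1-\zeta}\Big\},&\zeta<1.\end{cases}$$
*If $1\le\zeta\le b_0$, then $\rho(\nu)=\beta/(\beta+d-1+b)$ for all $0\le\nu\le1/(\beta+d-1+b)$. In all other cases $d-1+b<d_*<d+\omega$.*

The next bound is a routine application of Assouad's lemma. We include it to identify the first case of the corollary as minimax optimal. For noiseless labels and Lipschitz boundaries, compare García and Petersen (2025).

**Proposition 4.** *If $c_*$ is sufficiently large and $n\ge n_0$, then every learning method has expected excess classification risk at least $c\,n^{-\beta/(\beta+d-1+b)}$ for some $P\in\mathcal P$.*

Hence, for $1\le\zeta\le b_0$, the global SVM is minimax optimal up to logarithms. For all other exponents, a suitably localized SVM is polynomially faster in the worst case than the global SVM with any tuning.

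To explain the formula for $\psi_n$, and for later use, we put for $\delta,s\in(0,1]$
$$h_\delta(t)=\max\{\delta^b,t^\zeta\},\qquad W_\delta(s)=\sup_{0<t\le s}\frac t{h_\delta(t)}.$$
The supremum is attained at $t_\delta(s)=s$ if $\zeta\le1$, and at $t_\delta(s)=\min\{s,\delta^{b/\zeta}\}$ if $\zeta>1$. Therefore $t_\delta(s)\ge\min\{s,\delta\}$ and $W_\delta(s)=\min\{s\delta^{-b},s^\chi\delta^{-\omega}\}\ge s$. It follows that
$$\delta\ge\delta_1\iff\delta^{-d}W_\delta(r)\le n\delta^\beta,\qquad\qquad\delta\ge\delta_2\iff r^{-d}W_\delta(1)\le n\delta^\beta,\tag{4}$$
with equality at $\delta_1$ and $\delta_2$, respectively.

Informally, suppose that we aim at the error $\delta^\beta$. At distance $t$ from the boundary, we may then disregard points with $|\phi|$ below a multiple of $h_\delta(t)$. An SVM of width $\gamma$ has about $t\gamma^{-d}$ degrees of freedom in this layer, and each costs $1/(nh_\delta(t))$. Mixed cells need the width $\delta$ and reach up to distance $r$. The remaining cells have at least one degree of freedom each and reach up to distance $1$. This gives the two conditions in (4).

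The parameters in Theorem 1 depend on $P$. This dependence can be removed by validation, as in Meister and Steinwart (2016). Take three independent samples $D_1,D_2,D_3$ of size $n$. On each cell, train on $D_1$ with $\lambda_j=1/n$ and all widths $2^{-k}r$ with $1\le2^k\le2n$. Keep the clipped solution with the smallest hinge loss on the points of $D_2$ in that cell, and call the resulting predictor $f^{(r)}$.

**Theorem 5 (Adaptivity).** *Let $P\in\mathcal P$, $n\ge3$ and $\tau\ge1$.*

*(i) Under (A) with $r\ge n^{-1/d}$, the predictor $f^{(r)}$ satisfies (2) with probability at least $1-e^{-\tau}$.*

*(ii) Fix a partition satisfying (A) for each $r=2^{-k}\in[n^{-1/d},1]$, and let $\tilde f$ be the $f^{(r)}$ with the smallest hinge loss on $D_3$. Then, with probability at least $1-e^{-\tau}$,*
$$\mathcal E(\tilde f)\le C\tau(\log n)^{d+2}\,n^{-\beta/(\beta+d_*)}.$$

### 3.2 Comparison of rates

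**Localized SVMs.** We refer to the arXiv version of [BS] and have not compared it with the text of the journal version. Its main theorem assumes $\zeta<\infty$ and states the exponent $\beta(1+\nu)/(\beta+d+b_0)-\varepsilon$ for $\nu$ up to a threshold. At that threshold the exponent is $\beta/(\beta+d_{\rm BS})-\varepsilon$, where
$$d_{\rm BS}=\max\Big\{d-1+b_0,\ \frac{\bar d(d+b_0)}{\bar d+1}\Big\},\qquad\bar d=\max\{d,\zeta\}.$$
Smaller values mean faster rates, and Corollary 3 gives the following comparison.

| Range | Comparison |
|---|---|
| $\zeta<b_0$ | $d_*<d_{\rm BS}$ |
| $b_0\le\zeta\le1$ | $d_*\le d_{\rm BS}$, strictly if $\zeta<(d+1)b_0/(d+b_0)$ |
| $\zeta=b_0>1$ | $d_*=d_{\rm BS}$, now attained for all smaller $\nu$ as well |
| $\max\{1,b_0\}<\zeta\le d$ and $q<\infty$ | $d_*>d_{\rm BS}$ |
| $\zeta$ sufficiently large | $d_*\le d+b_0-\frac d{d+1}<d_{\rm BS}$ |

Part of the gain in the first row arises because (MNE) and (LC) improve the noise exponent. The other gains come from the layers inside the cells. The bound $d_*\le d+b_0-d/(d+1)$ holds even without lower control, whereas $d_{\rm BS}\to d+b_0$ as $\zeta\to\infty$.

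In the fourth row, Theorem 2 contradicts the bound stated in [BS]. For example, let $d=\beta=\zeta=2$, $q=1$ and $\nu=1/4$. The stated rate is $n^{-1/2+\varepsilon}$. Theorem 11 below gives distributions with a fixed boundary and fixed constants whose expected excess risk is at least $cn^{-2/5}$, and no radius achieves an exponent above $12/25$. The discrepancy can be traced to the oracle inequality of [BS] on the far set $F$. There a general inequality is applied with a variance constant of order $s^{-\zeta}$, where $s$ is the splitting parameter, and the dependence of the capacity term on this constant is dropped. ◀

**Global SVMs.** Under (MNE) and (NE), Steinwart and Christmann (2008, (8.18)) obtain the exponent $\beta/(\beta+d+b_0)-\varepsilon$. Thomann et al. (2017) match it with localized SVMs, and Hamm and Steinwart (2021) replace $d$ by the dimension of the support. On $\mathcal P$ the exact exponent of the global SVM is $\beta/(\beta+d+\omega)$, and $\omega<b_0$ whenever $q$ and $\zeta$ are finite. ◀

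**Histogram rule.** In a restricted range of exponents, Blaschzyk and Steinwart (2018) obtain $\beta/(\beta+d+b_0\zeta/(1+\zeta))$, which exceeds the exponent previously known for the global SVM. Since $\omega\le b_0\zeta/(1+\zeta)$, the exponent of the global SVM is in fact at least as large. ◀

**Tree-based classifiers.** The methods of Scott and Nowak (2006) and Binev et al. (2014) build their partitions from the labels. Theorem 2 does not apply to such partitions, and we claim no advantage over these methods. ◀

## 4 Proofs

Throughout, $\ell=\log n$ and $c_0=1/c_*$. For a set $A$ and $h\in(0,1]$ we write
$$M_A(h)=\int_A(h-|\phi|)_+\,d\mu .$$

### 4.1 Proof of main results

**Proof of Theorem 1.** Let $\delta=\max\{\delta_1,\delta_2\}$. We apply Theorem 8 with the functions $f_{0,j}$ of Lemma 9. Mixed cells meet $\{\Delta\le2r\}$, so by (G) and (A) there are at most $Cr^{1-d}$ of them. Lemma 9, the inequality $W_\delta(s)\ge s$ and (6) give
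$$\sum_j\lambda_j\|f_{0,j}\|^2\le C\ell^{d/2}\,\frac{r\gamma^{-d}+r^{-d}}n\le C\ell^{d/2}\delta^\beta,\qquad\sum_j\mathcal E_{A_j}(f_{0,j})\le C\gamma^\beta+\frac2n\le C\delta^\beta.$$
By Lemma 7, the remaining terms in Theorem 8 are at most $C\tau\ell^{d+2}\delta^\beta$. ∎

**Proof of Theorem 2.** Apply Theorem 11 if $\delta_2>\delta_1$, and Theorem 12 otherwise. ∎

**Proof of Corollary 3.** Denote the three fractions in (3) by $a_1,a_2,a_3$. The first two are non-decreasing in $\nu$. The third is the largest at $\nu=0$ and decreases to zero. Hence the maximum of $\rho$ is attained where $a_3$ meets $a_1$ or $a_2$. At these points the common values are
$$\frac{d+1}{d(\beta+d+b)+\beta+\omega}\qquad\text{and}\qquad\frac{d+\chi}{d(\beta+d+\omega)+\chi(\beta+\omega)}.$$
So $d_*$ is the minimum of $\frac{d(d+b)+\omega}{d+1}$ and $\omega+\frac{d^2}{d+\chi}$.

For $\zeta\ge1$ these numbers exceed $d-1+b$ by $\frac{1-b/\zeta}{d+1}$ and $1-b/\zeta$, and the second equals $d+\omega$. For $\zeta<1$ they equal $d-1+b+\frac{1-b}{d+1}$ and $d-1+\zeta+\frac{(1-\zeta)^2}{d+1-\zeta}$, and the second is less than $d$. This proves the formula for $d_*$ and the strict inequalities. If $b=\zeta\ge1$, then $a_2=1/(\beta+d-1+b)$ is constant, and $a_1\le a_2\le a_3$ for $\nu\le a_2$. ∎

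**Proof of Proposition 4.** Let $\delta=n^{-1/(\beta+d-1+b)}$ and $h=\delta^b/2$. For a small $c$, choose $N=\lfloor c\delta^{1-d}\rfloor$ points $v_i\in\delta\mathbb Z^d\cap\frac12B$ with last coordinate $\delta$. Give each of them the mass $1/(nh^2)$.

For $\epsilon\in\{-1,1\}^N$, put $\phi(v_i)=\epsilon_ih$. Let $X_{-1}$ consist of the half ball $\{x_d<0\}$ and the cubes $v_i+(-\delta/4,\delta/4)^d$ with $\epsilon_i=-1$. Then $\delta/4\le\Delta(v_i)\le\delta$ and $N/(nh)\le\delta^\beta/8$. The covering condition holds at scales $t\ge\delta$ because $X_0$ lies within $2\delta$ of a hyperplane. It holds at scales $t<\delta$ because each cube needs $C(\delta/t)^{d-1}$ balls. Lemma 14 with $x_\infty=-e_d/2$ yields $P_\epsilon\in\mathcal P$.

Changing one sign moves $P_\epsilon$ by a squared Hellinger distance of at most $2/n+2/n^2$. So every test between the two product measures has error probabilities with sum at least $c$. Misclassifying $v_i$ costs $1/(nh)$. Averaging over $\epsilon$, as in Assouad's lemma, gives the lower bound $cN/(nh)\ge c\delta^\beta$. ∎

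**Proof of Theorem 5.** Consider $K$ fixed functions with values in $[-1,1]$. By Lemma 6 and a union bound, the one with the smallest empirical hinge loss on $A$ has, with probability at least $1-e^{-\tau}$, an excess risk on $A$ of at most
$$3\min_k\mathcal E_A(f_k)+4M_A(h)+\frac{16(\tau+\log 2K)}{nh}.\tag{5}$$

(i) The candidate widths include $r$ and a width $\gamma$ that is admissible in Theorem 1. Condition on $D_1$. On each of the at most $Cn$ cells that meet $X$, apply (5) with $h_j=\min_{Q\subset A_j}h_Q$, in the notation of Section 4.2, and with $\tau+C\ell$ in place of $\tau$. We have
$$M_{A_j}(h_j)\le\sum_{Q\subset A_j}M_Q(h_Q),\qquad \frac1{h_j}\le\sum_{Q\subset A_j}\frac1{h_Q}.$$
Summing over the cells and using Lemma 7 and Theorem 1 proves the claim.

(ii) Some dyadic radius $r$ satisfies $\psi_n(r)\le Cn^{-\beta/(\beta+d_*)}$. Let $\delta^\beta=\psi_n(r)$, and apply (5) to $D_3$ with $A=X$ and $h=c_0\delta^b$. Lemma 13 gives $M_X(h)\le C\delta^\beta$, and (6) gives $1/(nh)\le C\delta^\beta$. Now use (i) for this radius. ∎

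### 4.2 Oracle inequality and approximation error

In this subsection the assumptions of Theorem 1 hold and $\delta=\max\{\delta_1,\delta_2\}$. For $f$ with values in $[-1,1]$ let
$$Z_f(x,y)=L(y,f(x))-L(y,f^*(x))=y\,(f^*(x)-f(x)),$$
and let $P_n$ denote the empirical mean.

**Lemma 6.** *For fixed $f$, $A$, $h\in(0,1]$ and $\tau>0$, with probability at least $1-2e^{-\tau}$,*
$$|P_n(\mathbf 1_AZ_f)-\mathcal E_A(f)|\le\tfrac12\mathcal E_A(f)+M_A(h)+\frac{4\tau}{nh}.$$

**Proof.** The variable $Z=\mathbf 1_AZ_f$ satisfies $|Z|\le2$ and $\mathbb EZ=\mathcal E_A(f)$. Since $h|f-f^*|\le|\phi||f-f^*|+2(h-|\phi|)_+$, we have
$$\mathbb EZ^2\le2\int_A|f-f^*|\,d\mu\le\frac2h\big(\mathcal E_A(f)+2M_A(h)\big).$$
The inequality $e^z\le1+z+z^2$ for $|z|\le1$ gives $\mathbb Ee^{s(Z-\mathbb EZ)}\le e^{s^2\mathbb EZ^2}$ for $|s|\le1/2$. Apply Chernoff's bound with $s=\pm h/4$. ∎

We intersect each $A_j\cap X$ with the cubes of a grid of side length $\gamma_j$ and call the non-empty intersections *pieces*. For a piece $Q$ we put
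$$\Delta_Q=\min\{1,\inf_Q\Delta\},\qquad h_Q=c_0h_\delta(\Delta_Q).$$

**Lemma 7.** *There are at most $Cn^d$ pieces. Moreover,*
$$\gamma^{1-d}\delta^{-b}\le\gamma^{-d}W_\delta(r)\le2^dn\delta^\beta,\qquad r^{-d}W_\delta(1)\le n\delta^\beta,\tag{6}$$
*and*
$$\sum_QM_Q(h_Q)\le C\delta^\beta,\qquad\sum_Q\frac1{nh_Q}\le C\ell\,\delta^\beta .$$

**Proof.** The last inequality in (6) is part of (4). The first holds because $\gamma\le\min\{r,\delta\}$ and $b\le\zeta$, so that $h_\delta(\gamma)=\delta^b$. For the second, we use $W_\delta(r)\le W_{\delta_1}(r)$ and (4) if $\delta_1\le r$. If $\delta_1>r$, we use $\gamma\ge r/2$ and $W_\delta(r)\le W_\delta(1)$.

For each piece, either $h_Q=c_0\delta^b$, or $h_Q=c_0\Delta_Q^\zeta$ and then $M_Q(h_Q)=0$ by (LC). Hence $\sum_QM_Q(h_Q)\le M_X(c_0\delta^b)\le C\delta^\beta$ by Lemma 13.

Now consider the pieces of side length $g\in\{\gamma,r\}$, and let $g\le t\le1$. Those with $\Delta_Q\le t$ meet $\{\Delta\le2t\}$, which is covered by $Ct^{1-d}$ balls of radius $2t$. Each ball meets at most $C(t/g)^d$ grid cubes, and each cube meets at most $C$ cells. So there are at most $Ctg^{-d}$ such pieces. For $t=1$ this bounds the total number, because $\gamma\ge1/(2n)$.

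The pieces with $\Delta_Q\le g$ contribute at most $Cg^{1-d}\delta^{-b}\le C\gamma^{1-d}\delta^{-b}$ to $\sum_Q1/h_Q$. The others fall into at most $C\ell$ layers $t/2<\Delta_Q\le t$ with $t=2^{-k}>g$. One layer contributes at most $Cg^{-d}t/h_\delta(t)$. On cells that are not mixed, this is at most $Cr^{-d}W_\delta(1)$. On mixed cells we have $\Delta\le2r$, hence $t<4r$ and $t/h_\delta(t)\le4W_\delta(r)$. The contribution is then at most $C\gamma^{-d}W_\delta(r)$. The claim follows from (6). ∎

**Theorem 8 (Oracle inequality).** *Fix $f_{0,j}\in H_{\gamma_j}$ with $|f_{0,j}|\le1$. For $\tau\ge1$, with probability at least $1-e^{-\tau}$,*
$$\mathcal E(f_D)\le\sum_j\Big(2\lambda_j\|f_{0,j}\|^2+3\mathcal E_{A_j}(f_{0,j})\Big)+4\sum_Q\Xi_Q,\qquad\Xi_Q=M_Q(h_Q)+\frac{C\tau\ell^{d+1}}{nh_Q}.$$

**Proof.** Comparing with the zero function in (1) gives $\|f_j\|\le\lambda_j^{-1/2}\le n^{\sigma/2}$. Let $Q\subset A_j$ be a piece. By Lemma 15(ii) there are at most $\exp(C\ell^{d+1})$ functions with values in $[-1,1]$ such that every $\hat f$ with $\|f\|\le n^{\sigma/2}$ is within $1/n$ of one of them on $Q$. We add $f_{0,j}$ to these functions, apply Lemma 6 with $h=h_Q$, and take a union bound over all functions and pieces.

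The discretization costs at most $3/n\le3/(nh_Q)$ per piece. Thus, with probability at least $1-e^{-\tau}$,
$$|P_n(\mathbf 1_QZ_f)-\mathcal E_Q(f)|\le\tfrac12\mathcal E_Q(f)+\Xi_Q$$
for all $j$, all $Q\subset A_j$ and $f\in\{\hat f_j,f_{0,j}\}$. Clipping does not increase the loss, so (1) yields
$$P_n(\mathbf 1_{A_j}Z_{\hat f_j})\le\lambda_j\|f_{0,j}\|^2+P_n(\mathbf 1_{A_j}Z_{f_{0,j}}).$$
Summing the deviation bounds over the pieces and inserting them on both sides proves the claim. ∎

The following construction is the Gaussian smoothing of Steinwart and Scovel (2007), used on cells as in [BS].

**Lemma 9 (Approximation error).** *There are $f_{0,j}\in H_{\gamma_j}$ with $|f_{0,j}|\le1$,*
$$\|f_{0,j}\|^2\le C\ell^{d/2}(r/\gamma_j)^d\qquad\text{and}\qquad\sum_j\mathcal E_{A_j}(f_{0,j})\le C\gamma^\beta+2/n .$$

**Proof.** On a mixed cell, put $\bar f_j(x)=\operatorname{sign}(\operatorname{dist}(x,X_{-1})-\operatorname{dist}(x,X_1))$ for $x\in\mathbb R^d$. Then $\bar f_j(x')=f^*(x)$ whenever $x\in X_{\pm1}$ and $|x'-x|<\Delta(x)/2$. On any other cell, let $\bar f_j$ be a constant $\pm1$ that equals $f^*$ almost surely on the cell.

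Let $\xi$ be a standard Gaussian vector, let $R=r+C\gamma_j\sqrt\ell$, and define
$$f_{0,j}(x)=\mathbb E\,\big(\mathbf 1_{B_R(z_j)}\bar f_j\big)(x+\gamma_j\xi/2).$$
The map $x\mapsto(2/(\sqrt\pi\gamma_j))^{d/2}\exp(-2|x-\cdot|^2/\gamma_j^2)\in L_2(\mathbb R^d)$ is a feature map of $k_{\gamma_j}$. Hence $\|f_{0,j}\|^2\le(\pi\gamma_j^2)^{-d/2}\operatorname{vol}(B_R)$, which gives the norm bound.

For $x\in A_j$ and $C$ large, the point $x+\gamma_j\xi/2$ leaves $B_R(z_j)$ with probability at most $1/n$. So, almost surely, $|f_{0,j}-f^*|\le2/n$ on cells that are not mixed, and
$$|f_{0,j}(x)-f^*(x)|\le2\,\mathbb P(\Delta(x)\le\gamma|\xi|)+2/n$$
on mixed cells. Integrating against $|\phi|\,d\mu$ and using (MNE) gives the bound $2\,\mathbb E(c_*\gamma|\xi|)^\beta+2/n$. ∎

### 4.3 Lower bounds on individual cells

Fix a cell and parameters $\lambda,\gamma>0$. Let $f$ be the solution of (1) on this cell, and write $k=k_\gamma$. Let $S_x$ be the sum of the labels observed at the point $x$. Sums over $x$ run through the distinct sample points in the cell.

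The optimality condition for (1) reads
$$2\lambda n f=\sum_xw_xk(x,\cdot),\qquad w_x=\sum_{i:\,x_i=x}\vartheta_iy_i.\tag{7}$$
Here $\vartheta_i\in[0,1]$, with $\vartheta_i=1$ if $y_if(x_i)<1$ and $\vartheta_i=0$ if $y_if(x_i)>1$. Consequently $\sum_x|w_x|\le n$ and $\|f\|\le\min\{\lambda^{-1/2},(2\lambda)^{-1}\}$. Moreover,
$$f(x)>-1\Rightarrow w_x\le S_x,\qquad f(x)<1\Rightarrow w_x\ge S_x,\qquad w_xf(x)\le|S_x|.\tag{8}$$
The last inequality follows from the first two if $|f(x)|\le1$. If $|f(x)|>1$, then $w_xf(x)\le0$.

**Lemma 10.** *(i) Let $S_v\le-1$. Then $f(v)<0$ under either of the following conditions.*

- *(a) $k(v,x)<1/n$ for all other sample points $x$ in the cell.*
- *(b) Some $g\in H_\gamma$ satisfies $g(v)=1$, vanishes at all other sample points in the cell, and has $2n\|g\|<\lambda^{-1/2}$.*

*(ii) Suppose that only the label $+1$ is observed at $x_0$. We allow one exceptional point $x_\infty\neq x_0$ at which only $+1$ is observed and for which $k(x_\infty,x)\le\lambda/n$ at all other sample points. Let $V$ be the sum of $|S_x|$ over the remaining sample points. If $S_{x_0}\ge4V+1$, then*
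$$f(x_0)>0\qquad\text{and}\qquad\|f\|\le2(n+\lambda^{-1/2})f(x_0).$$

**Proof.** (i) Suppose $f(v)\ge0$. Then $w_v\le-1$ by (8). Under (a), evaluating (7) at $v$ gives $f(v)<0$. Under (b), taking the inner product of (7) with $g$ gives $|w_v|=2\lambda n|\langle f,g\rangle|\le2n\sqrt\lambda\,\|g\|<1$. Both conclusions are contradictions.

(ii) We may assume $f(x_0)<1$, so that $w_{x_0}=S:=S_{x_0}$. Let $U$ be the set of sample points with $f(x)\ge1$ and $w_x<0$. By (7) and the positive definiteness of $k$,
$$\sum_{x\ne x_\infty}w_xf(x)\ge-\frac1{2\lambda n}\cdot n^2\cdot\frac\lambda n=-\frac12 .$$
By (8), the left-hand side is at most $Sf(x_0)+V+\sum_{x\in U}w_x$. Outside $U$ we have $w_x\ge-|S_x|$, and $w_{x_\infty}\ge0$. Evaluating (7) at $x_0$ therefore gives
$$2\lambda nf(x_0)\ge S-V+\sum_{x\in U}w_x\ge S-2V-\tfrac12-Sf(x_0).$$
Hence $f(x_0)\ge\frac{S/2}{2\lambda n+S}\ge\frac1{2+4\lambda n}$. The claim follows from $(2+4\lambda n)\|f\|\le2\lambda^{-1/2}+2n$. ∎

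For given $h\le1/2$, a *noisy atom* is a point $v$ with $\mu(\{v\})=1/(nh^2)$ and $\phi(v)=h$. This calibration is standard in minimax lower bounds, see Massart and Nédélec (2006). Misclassifying a noisy atom costs $1/(nh)$, and $\mathbb P(S_v\le-1)\ge1/100$ by Lemma 17. We fix a small $r_0\le1/10$ that depends only on $d$.

**Theorem 11 (Cells away from the boundary).** *In the setting of Theorem 2, let $\delta_2>\delta_1$. Then there is a $P\in\mathcal P$ with $X_0=B\cap\{x_d=0\}$ and $\mathbb E\,\mathcal E^{\rm class}(f_D)\ge c\,\delta_2^\beta$ for all choices of the parameters.*

**Proof.** For large $n$, the assumption $\delta_2>\delta_1$ forces $r\le r_0$. Put $\delta=\delta_2$, $t=t_\delta(1)\ge\delta$ and $h=h_\delta(t)/2$. By (4), $tr^{-d}=2nh\delta^\beta$.

We claim that $t\ge r$. Otherwise $W_\delta(r)=W_\delta(1)$ and $\delta<r$. This gives $\delta^{-d}W_\delta(r)>n\delta^\beta$, which contradicts $\delta>\delta_1$.

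Let $X_{-1}=B\cap\{x_d<0\}$, so that $\Delta(x)=|x_d|$. The part of the slab $\{t/4\le x_d\le t/2\}$ in the interior of $B$ has volume at least $ct$. It therefore meets at least $N=\lfloor c'tr^{-d}\rfloor$ cells, where $c'\le1/16$ depends only on $d$. Since $tr^{-d}\ge r_0^{1-d}$, we have $N\ge1$ if $r_0$ is small. In each of $N$ such cells, we place one noisy atom in the slab.

These atoms satisfy $\Delta\ge\delta/4$ and $\Delta^\zeta\le2h$, and $N/(nh)\le\delta^\beta/8$. Lemma 14 with $x_\infty=-e_d/2$ yields $P\in\mathcal P$. The point $x_\infty$ lies in none of the chosen cells.

With probability at least $1-1/n$, the background measure of Lemma 14 is not sampled. On this event, every noisy atom with $S_v\le-1$ is misclassified by Lemma 10(i)(a). The expected excess risk is thus at least $(1/100-1/n)N/(nh)\ge c\delta^\beta$. ∎

**Theorem 12 (Cells that meet the boundary).** *In the setting of Theorem 2, let $\delta_1\ge\delta_2$. Then there is a $P\in\mathcal P$ with $\mathbb E\,\mathcal E^{\rm class}(f_D)\ge c\,\ell^{-2\beta-1}\delta_1^\beta$ for all choices of the parameters.*

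**Proof.** *Step 1: Scales.* By (4), $r^{-d}W_{\delta_1}(1)\le\delta_1^{-d}W_{\delta_1}(r)$, so $\delta_1\le r$. Put $t_1=t_{\delta_1}(r)\in[\delta_1,r]$ and $h=h_{\delta_1}(t_1)/2$. Then
$$t_1\delta_1^{-d}=2nh\delta_1^\beta.\tag{9}$$
We define
$$a=\frac r{30d},\quad t=\frac{t_1}{30d},\quad s=\frac{\delta_1}{30d},\quad T=d+2\ell\log(8n),\quad u=\frac s{200T},\quad N=\lfloor10^{-6}nhu^\beta\rfloor .$$
By (9), $N$ is of order $\ell^{-2\beta}t_1\delta_1^{-d}$. This tends to infinity, because $t_1\delta_1^{-d}\ge1/\delta_1\ge n^c$.

*Step 2: The distribution.* If $r\le r_0$, we consider the cells that meet $\{x_d=0\}$. Their number lies between $cr^{1-d}$ and $Cr^{1-d}$. If $r>r_0$, we consider a single cell. In each of these cells, we move the origin to the center of the ball from (V). The cube $[-3a,3a]^d$ then lies in the interior of the cell.

The *sites* of the cell are the points of $s\mathbb Z^d$ in $[-a,a]^{d-1}\times[s,t]$. Altogether there are at least $ct_1\delta_1^{-d}\ge N$ sites for large $n$. We place noisy atoms at $N$ of them. In every cell that receives $N_j\ge1$ noisy atoms, we put $\alpha_j=N_j/(nh)$ and add the following.

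- A noise-free atom with label $+1$ and mass $10^5\alpha_j$ at $0$.
- For each $m\in\{1,2,4,\dots\}$ with $8mu\le a$, a *block* of noise-free atoms $iue_1$, $4m\le i<8m$. They have labels $(-1)^i$ and masses $\alpha_j/(4m\Lambda)$, where $\Lambda\le C\ell$ is the number of blocks.
- As parts of $X_{-1}$, the box $(-a,a)^{d-1}\times(-2a,-s)$ and the cubes $iue_1+(-u/4,u/4)^d$ around the atoms with label $-1$.

If $r\le r_0$, we take $x_\infty=e_d/2$ in the original coordinates, which lies in none of these cells. If $r>r_0$, we take $x_\infty=-3ae_1$ in the chosen cell. In both cases $\Delta(x_\infty)$ is bounded below in terms of $d$.

We check the assumptions of Lemma 14 with $u$ in place of $\delta$. All atoms have $\Delta\ge u/4$. The noisy atoms have $\Delta\le2t\le t_1$, so $\Delta^\zeta\le2h$. We also have $h\ge u^b/2$, and the sum of $\mu(\{x\})|\phi(x)|$ over the atoms is $(10^5+2)N/(nh)\le u^\beta/8$.

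It remains to check the covering condition. At scales $\varrho\ge r$ it is trivial if $r>r_0$, and otherwise it holds because $X_0\subset\{|x_d|\le2r\}$. For $\varrho<r$, the $\varrho$-neighborhood of the boundary of one large box needs $C(r/\varrho)^{d-1}$ balls. The small cubes of one cell need $Cr/\varrho$ balls if $\varrho\ge u$, and $C(r/u)(u/\varrho)^{d-1}$ balls if $\varrho<u$. Both numbers are at most $C(r/\varrho)^{d-1}$, since $d\ge2$. At most $Cr^{1-d}$ cells are used, so the condition holds and $P\in\mathcal P$.

*Step 3: A good event.* Fix a cell with $N_j\ge1$. Let $V$ be the sum of $|S_x|$ over its noisy atoms and block atoms. Lemma 17 gives $\mathbb EV\le3n\alpha_j$, and $n\alpha_j\ge2$. Let $\Omega_j$ be the event that the background measure is not sampled, that
$$V\le10^4n\alpha_j\qquad\text{and}\qquad S_0\ge5\cdot10^4n\alpha_j,$$
and, if $r>r_0$, that $S_{x_\infty}\ge4(S_0+V)+1$. We have $\mu(\{x_\infty\})\ge1/2$ and $\mathbb E(S_0+V)\le Cnu^\beta=o(n)$. So the inequalities of Markov and Chebyshev give $\mathbb P(\Omega_j)\ge1-1/200$ for large $n$. On $\Omega_j$ we have $S_0\ge4V+1$.

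We claim that on $\Omega_j$, for **all** $\lambda,\gamma>0$, at least one of the following holds.

- **(I)** For some $m$, more than $m$ atoms of block $m$ are misclassified.
- **(II)** Every noisy atom of the cell with $S_v\le-1$ is misclassified.

*Step 4: Proof of the claim for $r\le r_0$.* Each noisy atom has distance at least $s$ from all other sample points in the cell. If $e^{-s^2/\gamma^2}<1/n$, then (II) follows from Lemma 10(i)(a). So we assume $\gamma^2/s^2\ge1/\ell$ and put
$$K=\lfloor2a/s\rfloor,\qquad\theta=\frac{\pi^2\gamma^2}{2s^2},\qquad p=\min\{\theta,2K\}\ge\frac1\ell,\qquad G=(e\theta/p)^{dp/2}\ge1 .$$
Let $v$ be a noisy atom. Every other sample point in the cell is a site or lies in $\{x_d=0\}$. It therefore differs from $v$ in some coordinate by one of $\pm s,\dots,\pm Ks$. By Lemma 16 and Lemma 10(i)(b), statement (II) follows once we know that
$$\lambda^{-1/2}>2nG.\tag{10}$$

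Suppose that (I) fails. Block $m$ consists of $2m$ disjoint pairs of neighbors with opposite labels, and at least $m$ pairs are classified correctly. So $f$ has at least $m$ distinct zeros on the segment $[0,8mu]e_1$.

Since $Tp\ge1$, we can choose a power of two $m\in[Tp,2Tp)$. It indexes a block, because $m<8Ta/s=a/(25u)$. Lemma 15(i) gives
$$|f(0)|\le\|f\|\Big(\frac{256e\,mu^2}{\gamma^2}\Big)^{m/2}\le\|f\|\Big(\frac{256e\pi^2}{200^2\,T}\cdot\frac p\theta\Big)^{m/2}\le\|f\|\Big(\frac p{e\theta}\Big)^{Tp/2}.\tag{11}$$
Combining this with Lemma 10(ii) for $x_0=0$, we obtain
$$2(n+\lambda^{-1/2})\ge(e\theta/p)^{Tp/2}\ge G\,e^{(T-d)p/2}\ge8nG .$$
This implies (10).

*Step 5: Proof of the claim for $r>r_0$.* Now $a\ge r_0/(30d)$, and the cell also contains $x_\infty$. This point lies in $\{x_d=0\}$ and has distance at least $2a\geq s$ from all other atoms. Step 4 thus remains valid except for the application of Lemma 10(ii). We again assume that (I) fails and prove (10). Fix $c_2>0$, depending only on $d$, such that $2a^2/c_2\ge5dc_2/2+1$. There are three cases.

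If $\lambda\ge ne^{-4a^2/\gamma^2}$, then $x_\infty$ qualifies as the exceptional point in Lemma 10(ii), and Step 4 applies.

If $\lambda<ne^{-4a^2/\gamma^2}$ and $\gamma^2<c_2s$, then $G\le e^{d\theta/2}\le e^{5dc_2/(2s)}$. Hence
$$\lambda^{-1/2}>n^{-1/2}e^{2a^2/(c_2s)}\ge n^{-1/2}e^{1/s}G .$$
This gives (10) for large $n$, because $s\le n^{-c}$.

If $\gamma^2\ge c_2s$, we apply Lemma 10(ii) with $x_\infty$ in the role of $x_0$ and with no exceptional point. The largest block has $m>a/(16u)\ge Tp$, and its zeros lie on a line through $x_\infty$, within distance $4a$ of it. Moreover,
$$\frac{64e\,a^2}{m\gamma^2}\le\frac{Cs}{T\gamma^2},\qquad\frac p{e\theta}=\frac1e\min\Big\{1,\frac{2K}\theta\Big\}\ge\frac{cs}{\gamma^2}.$$
Since $T\to\infty$, Lemma 15(i) gives $|f(x_\infty)|\le\|f\|(p/(e\theta))^{Tp/2}$ for large $n$. This replaces (11), and (10) follows as before.

*Step 6: Conclusion.* Let $E_j\le N_j$ be the number of noisy atoms of the cell with $S_v\le-1$. In case (I), the excess risk on the cell is at least $\alpha_j/(4\Lambda)$. In case (II), it is at least $E_j/(nh)$. So, for all parameters,
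$$\mathcal E^{\rm class}_{A_j}(f_D)\ge\mathbf 1_{\Omega_j}\frac{E_j}{4\Lambda nh}.$$
Lemma 17 gives $\mathbb E\,\mathbf 1_{\Omega_j}E_j\ge N_j(1/100-1/200)$. Summing over the cells, we obtain
$$\mathbb E\,\mathcal E^{\rm class}(f_D)\ge\frac{N}{800\Lambda nh}\ge\frac{c\,u^\beta}\ell\ge c\,\ell^{-2\beta-1}\delta_1^\beta.\qquad∎$$

## Appendix A. Margin conditions

**Lemma 13.** *For $P\in\mathcal P$ and $\delta\in(0,1]$, we have $M_X(c_0\delta^b)\le C\delta^\beta$.*

**Proof.** If $q=\infty$, then $b=0$ and the left-hand side vanishes. If $q<\infty$ and $b=b_0$, then (NE) gives $M_X(h)\le h(c_*h)^q$, and $b(q+1)=\beta$.

It remains to treat $b=\zeta<b_0\le\beta$. By (LC), $M_X(c_0\delta^\zeta)\le\delta^\zeta\mu(\Delta<\delta)$. By (MNE) and $\mu(X_0)=0$, the set $\{\Delta=0\}$ is null. Finally, (LC) and (MNE) give $\mu(t/2\le\Delta<t)\le Ct^{\beta-\zeta}$. Summing over $t=2^{-k}\delta$ yields $\mu(\Delta<\delta)\le C\delta^{\beta-\zeta}$. ∎

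For the next lemma, let $X_{-1}$ be a finite union of open boxes whose closures lie in the interior of $B$, possibly together with the half ball $B\cap\{x_d<0\}$. We require these parts to have pairwise disjoint closures. Let $X_0$ be the boundary of $X_{-1}$ relative to $B$, and let $X_1$ be the rest of $B$. Then $\Delta=\operatorname{dist}(\cdot,X_0)$.

**Lemma 14.** *Suppose that the covering condition in (G) holds with a constant depending only on $d$. Let $x_\infty$ be an interior point of $B$ with $\Delta(x_\infty)$ bounded below in terms of $d$. Let $n\geq2$, $\delta\in(0,1]$ and $h\in[\delta^b/2,1/2]$. Consider finitely many atoms in the interior of $B$ such that*

- *each atom has $\Delta\ge\delta/4$;*
- *each atom has either $|\phi|=1$, or $|\phi|=h$ and $\Delta^\zeta\le2h$;*
- *the sum of $\mu(\{x\})|\phi(x)|$ over the atoms is at most $\delta^\beta/8$.*

*Add a background measure of mass $n^{-2}$ with Lebesgue density proportional to $\Delta^\beta$, and put the remaining mass at $x_\infty$. Away from the atoms, let $\phi=i$ on $X_i$. Then $X=B$ and $\mu(\{x_\infty\})\ge1/2$. The distribution belongs to $\mathcal P$ if $c_*$ is large enough in terms of $d,\beta,q,\zeta$.*

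**Proof.** Since $b\le\beta$, the atoms have total mass at most $\delta^\beta/(8h)\le1/4$. The background density is positive almost everywhere, so $X=B$. It is at most $C\Delta^\beta$, because $\Delta$ is bounded below near $x_\infty$.

The atoms contribute at most $(4t)^\beta$ to the integral in (MNE). The background and $x_\infty$ contribute at most $Ct^\beta$. Condition (LC) holds by assumption where $|\phi|=h$, and because $\Delta\le2$ elsewhere.

If $q=\infty$, then $b=0$ and $h=1/2$, so (NE) holds. If $q<\infty$, then $\delta^\beta\le\delta^{b(q+1)}\le(2h)^{q+1}$. The atoms with $|\phi|=h$ thus have total mass at most $(2h)^q$, which gives (NE). ∎

## Appendix B. Technical lemmata

Part (ii) of the next lemma is a known covering number bound, see Zhou (2002) and Kühn (2011). We include its short proof.

**Lemma 15.** *(i) Let $f\in H_\gamma$, and suppose that on some line through $x$ the function $f$ has $m$ distinct zeros within distance $\varrho$ of $x$. Then*
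$$|f(x)|\le\|f\|\Big(\frac{4e\varrho^2}{m\gamma^2}\Big)^{m/2}.$$
*(ii) On a cube of side length $\gamma$, the set $\{f\in H_\gamma:\|f\|\le n^{\sigma/2}\}$ has a $1/n$-net of size $\exp(C\ell^{d+1})$ in the supremum norm.*

**Proof.** The $m$-th derivative of $x\mapsto k_\gamma(x,\cdot)$ in a unit direction has squared norm $(2m)!/(m!\,\gamma^{2m})\le4^mm!\,\gamma^{-2m}$. Using $m!\ge(m/e)^m$, every such derivative of $f$ satisfies
$$\frac{|\partial^mf|}{m!}\le\|f\|\Big(\frac{4e}{m\gamma^2}\Big)^{m/2}.$$
Part (i) now follows from the remainder formula for Lagrange interpolation.

For (ii), take $m=\lceil C\ell\rceil$. On the cube, the Taylor polynomial of degree $m-1$ at the center approximates $f$ within $n^{\sigma/2}(ed/m)^{m/2}\le1/(2n)$. These polynomials lie in a ball of radius $n^{\sigma/2}+1$ of a normed space of dimension at most $m^d$. This ball has a $1/(2n)$-net of size $(Cn^{1+\sigma/2})^{m^d}$. ∎

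**Lemma 16.** *Let $v\in\mathbb R^d$, $s,\gamma>0$ and $K\in\mathbb N$. Put $\theta=\pi^2\gamma^2/(2s^2)$ and $p=\min\{\theta,2K\}$. There is a $g\in H_\gamma$ with $g(v)=1$ that vanishes whenever some coordinate of $x-v$ belongs to $\{\pm s,\dots,\pm Ks\}$, and*
$$\|g\|\le(e\theta/p)^{dp/2}\le e^{d\theta/2}.$$

**Proof.** We take $g(x)=\prod_{i=1}^dg_1(x_i-v_i)$, where
$$g_1(z)=e^{-z^2/\gamma^2}\prod_{l=1}^K\Big(1-\frac{z^2}{l^2s^2}\Big)=e^{-z^2/\gamma^2}\sum_{i=0}^{2K}a_iz^i .$$
Comparison with the product formula for $\sinh(\pi z/s)/(\pi z/s)$ gives $|a_i|\le(\pi/s)^i/i!$. We expand the kernel as in Steinwart et al. (2006):
$$k_\gamma(z,z')=e^{-z^2/\gamma^2}e^{-z'^2/\gamma^2}\sum_{i\ge0}\frac{(2zz'/\gamma^2)^i}{i!}.$$
This yields
$$\|g_1\|^2\le\sum_{i=0}^{2K}a_i^2\,i!\,(\gamma^2/2)^i\le\sum_{i=0}^{2K}\frac{\theta^i}{i!}.$$
If $p=\theta$, the sum is at most $e^\theta=(e\theta/p)^p$. If $p=2K\le\theta$, it is at most $(\theta/p)^p\sum_ip^i/i!\le(e\theta/p)^p$. The norm is translation invariant and multiplicative on tensor products, which proves the first bound. The second follows from $1+\log z\le z$. ∎

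**Lemma 17.** *If $\mu(\{v\})=1/(nh^2)$ and $\phi(v)=h\le1/2$, then $\mathbb P(S_v\le-1)\ge1/100$ and $\mathbb E|S_v|\le2/h$.*

**Proof.** The variable $S_v$ has mean $1/h$ and variance at most $1/h^2$, which gives the second claim.

Let $P_0$ be obtained from $P$ by setting $\phi(v)=0$. The point $v$ is sampled with probability at least $1-e^{-4}$. A non-empty sum of fair signs is negative with probability at least $1/4$. Hence $P_0^n(S_v\le-1)\ge1/5$. Moreover,
$$\int\Big(\frac{dP_0}{dP}\Big)^2dP=1+\frac1{n(1-h^2)}\le1+\frac4{3n}.$$
The Cauchy–Schwarz inequality now gives $P^n(S_v\le-1)\ge e^{-4/3}/25\ge1/100$. ∎

## References

P. Binev, A. Cohen, W. Dahmen and R. DeVore. Classification algorithms using adaptive partitioning. *Ann. Statist.* 42, 2014.

I. Blaschzyk and I. Steinwart. Improved classification rates under refined margin conditions. *Electron. J. Stat.* 12, 2018.

[BS] I. Blaschzyk and I. Steinwart. Improved classification rates for localized SVMs. arXiv:1905.01502, 2019. Journal version: *J. Mach. Learn. Res.* 23(165), 2022.

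J. García and P. Petersen. Minimax learning rates for estimating binary classifiers under margin conditions. arXiv:2505.10628, 2025.

T. Hamm and I. Steinwart. Adaptive learning rates for support vector machines working on data with low intrinsic dimension. *Ann. Statist.* 49, 2021.

T. Hamm and I. Steinwart. Intrinsic dimension adaptive partitioning for kernel methods. *SIAM J. Math. Data Sci.* 4, 2022.

T. Kühn. Covering numbers of Gaussian reproducing kernel Hilbert spaces. *J. Complexity* 27, 2011.

E. Mammen and A. B. Tsybakov. Smooth discrimination analysis. *Ann. Statist.* 27, 1999.

P. Massart and É. Nédélec. Risk bounds for statistical learning. *Ann. Statist.* 34, 2006.

M. Meister and I. Steinwart. Optimal learning rates for localized SVMs. *J. Mach. Learn. Res.* 17(194), 2016.

C. Scott and R. Nowak. Minimax-optimal classification with dyadic decision trees. *IEEE Trans. Inform. Theory* 52, 2006.

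I. Steinwart and A. Christmann. *Support Vector Machines*. Springer, 2008.

I. Steinwart, D. Hush and C. Scovel. An explicit description of the reproducing kernel Hilbert spaces of Gaussian RBF kernels. *IEEE Trans. Inform. Theory* 52, 2006.

I. Steinwart and C. Scovel. Fast rates for support vector machines using Gaussian kernels. *Ann. Statist.* 35, 2007.

P. Thomann, I. Blaschzyk, M. Meister and I. Steinwart. Spatial decompositions for large scale SVMs. *AISTATS*, 2017.

D.-X. Zhou. The covering number in learning theory. *J. Complexity* 18, 2002.
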